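\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Painlev\'e property of linear evolution equations\\ with noncommuting symmetries\par}

\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{115mm}{\small
Generalized and potential symmetries are studied for (1+1)-dimensional linear evolution equations
of arbitrary order $r\geqslant2$ whose coefficients are analytic functions of both $t$ and~$x$.
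It is proved that two noncommuting symmetries of any orders force the Painlev\'e property.
In the reduced form of the equation, its coefficients, its symmetries and all its local holomorphic solutions
continue meromorphically in~$x$ along every path that avoids a single curve.
The position of this curve is given by a first integral of the determining equations,
and no branching occurs if the orders are coprime.
We also derive tests that exclude noncommuting symmetries of all orders at once.
}\par\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Every (1+1)-dimensional linear evolution equation of order $r\geqslant2$ is locally equivalent,
under a point transformation, to an equation of the reduced form
\begin{equation}\label{eq:Main}
u_t=Lu,\qquad L=\p^r+\sum_{l=0}^{r-2}A^l(t,x)\p^l,\qquad \p:=\p_x.
\end{equation}
Lie symmetries of these equations were classified by Lie for $r=2$
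and by Bihlo and Popovych~\cite{BP} for all $r>2$.
Table~1 of~\cite{BP} shows a clear pattern.
One nontrivial Lie symmetry may leave the coefficients arbitrary as functions of~$x$.
Two noncommuting essential Lie symmetries make them rational in~$x$, with at most one pole.
That paper ends by proposing to extend to all~$r$ the study of further structures, including potential symmetries,
which was carried out for $r=2$ in~\cite{PKI}.

For generalized and potential symmetries one cannot expect a similar table.
Their orders are unbounded, and the determining equations become nonlinear
once the coefficients of~$L$ are regarded as unknowns.
Nevertheless, the cases that have been worked out share a common feature.
Third-order symmetries of the Schr\"odinger equation lead to elliptic functions and Painlev\'e transcendents~\cite{FN}.
Ladder operators lead to periodic dressing chains~\cite{VS}, and the relation $[L,Q]=1$ leads to string equations~\cite{Moore}.
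Painlev\'e transcendents also keep appearing in the related search for superintegrable potentials~\cite{MW}.
It is natural to ask whether a general law is behind these examples.

In this paper we prove such a law for the entire class~\eqref{eq:Main} with analytic coefficients.
\emph{If an equation from this class has two noncommuting generalized or potential symmetries,
then its coefficients and all its local holomorphic solutions continue meromorphically in~$x$
to the universal covering of the complement of one curve $x=\chi(t)$}; see Theorem~\ref{thm:Main}.
There are no restrictions on~$r$, on the orders of the symmetries or on the dependence of the coefficients on~$t$.
Neither the noncommutativity nor the exceptional curve can be dropped.

There are two established ways of proving statements of this kind.
The isomonodromy method~\cite{Miwa} starts from a linear system with rational coefficients in a spectral parameter.
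Such a system is available, e.g., when $L$ does not depend on~$t$ and $[L,Q]$ is a nonzero polynomial in~$L$,
but a general pair of symmetries does not supply one.
The work closest to ours is that of Domrin~\cite{Domrin}, who proved that local holomorphic solutions
of soliton equations of parabolic type extend meromorphically to the whole $x$-plane.
It was applied to equations of Painlev\'e type in~\cite{DSS}.
That method requires a holomorphic flow of such a soliton equation and yields functions that are single-valued in~$x$,
whereas the coefficients in our setting may branch.
We take from~\cite{Domrin} the idea of treating divergent series of Gevrey type as local scattering data.
The new step is to construct, from two noncommuting symmetries, a differential equation in the spectral parameter.
Its coefficients are in general divergent series, but they diverge too slowly to affect the continuation in~$x$.

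The paper is organized as follows.
Section~\ref{sec:Potential} recalls the operator description of potential symmetries.
In Section~\ref{sec:DetEqs} we analyze the determining equations
and define an auxiliary operator~$T$ and the function~$\chi$.
Section~\ref{sec:Action} shows that $T$ acts on holomorphic solutions.
The main theorem is proved in Section~\ref{sec:Painleve}.
Examples and applications are collected in Section~\ref{sec:Examples},
and Section~\ref{sec:Conclusion} discusses what remains open.

\section{Potential symmetries}\label{sec:Potential}

We fix an equation~$\mathcal L$ of the form~\eqref{eq:Main} whose coefficients are holomorphic in a bidisc $\Omega\subset\C^2$.
Real analytic equations are covered by complexification.
The adjoint equation~$\mathcal L^\dag$ is $u_t=-L^\dag u$.

Let $\Psi$ be the division ring of formal pseudodifferential operators $S=\sum_{k\leqslant n}s_k\p^k$
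with coefficients meromorphic in~$\Omega$.
We write $S_+$ for the differential part of~$S$, $S^\dag$ for its formal adjoint and $\res S$ for $s_{-1}$.
The subscripts $t$ and~$x$ denote coefficientwise derivatives.
An expression like $\varphi\p^{-1}\psi$ is a composition of operators,
and $L(\varphi)$ is the result of applying~$L$ to~$\varphi$.
A \emph{formal symmetry} of~$\mathcal L$ is a solution $S\in\Psi$ of the determining equation
\begin{equation}\label{eq:Det}
S_t=[L,S].
\end{equation}
For a differential operator~$S$, this means that $Su$ is the characteristic of a generalized symmetry of~$\mathcal L$.
Two such symmetries commute if and only if their operators do.

An operator~$S$ is \emph{rational} if $BS$ is a differential operator for some nonzero differential operator~$B$.
By the Ore property, rational operators form a division subring of~$\Psi$.

\begin{definition}
A \emph{potential symmetry} of~$\mathcal L$ is a rational formal symmetry.
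The division algebra of potential symmetries is denoted by~$\mathfrak D$.
\end{definition}

In particular, $\mathfrak D$ contains all linear generalized symmetries.
For $S\in\mathfrak D$, the differential operators~$B$ such that $BS$ is differential form a left ideal.
Let $B_S$ be its monic generator.
We call a point \emph{regular} for~$S$ if the coefficients of $L$, $B_S$ and $B_SS$ are holomorphic at it.
Let $\Phi$ be the bilinear expression in the Lagrange identity $\psi L(u)-L^\dag(\psi)u=\p_x\Phi(\psi,u)$.
It involves $x$-derivatives of order less than~$r$.
The following lemma explains the terminology.
It is known in the theory of rational reductions of the KP hierarchy, cf.~\cite{Krichever}.

\begin{lemma}\label{lem:Form}
Near a regular point, an operator $S\in\mathfrak D$ has the form
\begin{equation}\label{eq:Form}
S=S_++\sum_{i=1}^m\varphi_i\p^{-1}\psi_i,
\end{equation}
where $\varphi_i$ and~$\psi_i$ are holomorphic solutions of~$\mathcal L$ and~$\mathcal L^\dag$, respectively.
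If $u$ is a solution of~$\mathcal L$ and the potentials~$v^i$ are defined by $v^i_x=\psi_iu$, $v^i_t=\Phi(\psi_i,u)$,
then $S[u]:=S_+(u)+\sum_i\varphi_iv^i$ is a solution of~$\mathcal L$.
\end{lemma}

\begin{proof}
Put $B=B_S$ and $m=\ord B$.
By~\eqref{eq:Det}, the operator $(B_t+BL)S=(BS)_t+BSL$ is differential, so $B_t+BL$ is a left multiple of~$B$.
This is the compatibility condition of the system $B(\varphi)=0$, $\varphi_t=L(\varphi)$.
By the Frobenius theorem, the system has $m$ holomorphic solutions~$\varphi_i$ with nonvanishing Wronskian.
Variation of constants gives $B^{-1}=\sum_i\varphi_i\p^{-1}\beta_i$ with holomorphic~$\beta_i$,
and~\eqref{eq:Form} follows with $\psi_i=(BS)^\dag(\beta_i)$.

The nondifferential part of~\eqref{eq:Det} now reads $\sum_i\varphi_i\p^{-1}(\psi_{i,t}+L^\dag(\psi_i))=0$.
Since the Wronskian does not vanish, each $\psi_i$ satisfies~$\mathcal L^\dag$.
Finally, the identities $(\p^{-1}\psi L)_+=\Phi(\psi,\cdot)$ and
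$L(\varphi_iv^i)=L(\varphi_i)v^i+(L\varphi_i\p^{-1}\psi_i)_+(u)$ give
$(\p_t-L)S[u]=(S_t+SL-LS)_+(u)=0$.
\end{proof}

Conversely, every operator of the form~\eqref{eq:Form} is rational,
since one can take for~$B$ any nonzero differential operator that annihilates all~$\varphi_i$.

\section{Determining equations and the branch curve}\label{sec:DetEqs}

We begin with standard consequences of formal dressing.

\begin{lemma}\label{lem:Dressing}
There is an operator $V=1+\sum_{k\geqslant1}V_k\p^{-k}$ with coefficients holomorphic in~$\Omega$ such that $V_t=LV-V\p^r$.
For each formal symmetry~$S$, the coefficients of $\hat S:=V^{-1}SV$ are polynomials in~$x$,
and the leading coefficient of~$S$ depends only on~$t$.
If formal symmetries $S$ and~$S'$ have orders $n$ and~$n'$ and leading coefficients $f$ and~$g$, then
\begin{equation}\label{eq:Comm}
[S,S']=\frac{nfg_t-n'gf_t}r\,\p^{n+n'-r}+\text{terms of lower order}.
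\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\p^{r-1-k}$ in the equation for~$V$ expresses $r\p_xV_k$ via the $V_j$ with $j<k$.
Hence $V$ is found by quadratures.
The operator~$\hat S$ satisfies
\[
\hat S_t=[\p^r,\hat S]=r\hat S_x\p^{r-1}+\tbinom r2\hat S_{xx}\p^{r-2}+\cdots.
\]
Therefore $\ord\hat S_x\leqslant n-r+1<n$, so that $f_x=0$, and the coefficient of $\p^{n-r+1}$ in~$\hat S_x$ is $f_t/r$.
The operator $\hat S_x$ satisfies the same equation, which gives $\ord\p_x^j\hat S\leqslant n-j(r-1)$ for all~$j$.
Thus each coefficient of~$\hat S$ is a polynomial in~$x$.
In the composition formula for $[\hat S,\hat S']$, the terms with $j$ derivatives have order at most $n+n'-jr$.
The terms with $j=1$ give~\eqref{eq:Comm}.
\end{proof}

From now until the end of Section~\ref{sec:Painleve} we assume that $\mathfrak D$ is noncommutative.

\begin{lemma}\label{lem:Pair}
The orders of nonzero elements of~$\mathfrak D$ form the group $d\mathbb Z$, where $d$ is a positive divisor of~$r$.
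There is an element $S_0\in\mathfrak D$ of order zero whose leading coefficient $g(t)$ is not constant.
\end{lemma}

\begin{proof}
The orders form a subgroup $d\mathbb Z$ of~$\mathbb Z$.
We have $d\ne0$, since otherwise all commutators would vanish by~\eqref{eq:Comm}.
Choose $\nu\in\mathfrak D$ of order $d>0$.
Suppose that all elements of order zero have constant leading coefficients.
Successively subtracting multiples of powers of~$\nu$, we then expand any element of~$\mathfrak D$
into a Laurent series in~$\nu^{-1}$ with constant coefficients.
This contradicts the noncommutativity, so $S_0$ exists.
By~\eqref{eq:Comm}, $\ord[\nu,S_0]=d-r$, and hence $d$ divides~$r$.
\end{proof}

We fix $S_0$ and an element $\nu\in\mathfrak D$ of order~$d$ with leading coefficient $f(t)$, and put
\begin{gather*}
\tau=\nu^{r/d},\quad h=f^{r/d},\quad c=hg_t,\qquad
G_0=S_0-g(t),\quad G_j=(\ad\tau)^jG_0.
\end{gather*}
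For $j\geqslant1$ we have $G_j=(\ad\tau)^jS_0\in\mathfrak D$, and~\eqref{eq:Comm} implies
\begin{equation}\label{eq:Orders}
\ord G_0<0,\qquad \ord(G_1-c)<0,\qquad \ord G_j\leqslant0\quad\text{for all }j.
\end{equation}
We choose a bidisc $\Delta\times D\subset\Omega$ in which $f$ and $g_t$ have neither zeros nor poles
and all points are regular for $\nu$, $\tau$, $\tau^{-1}$ and~$S_0$.
Every point of~$\Omega$ outside a proper analytic subset has such a neighborhood.

The next construction is a form of the Weierstrass preparation theorem for microdifferential operators, cf.~\cite{SKK}.
Its result plays the role of the Orlov--Schulman operator~\cite{OS}.

\begin{lemma}\label{lem:T}
There is a unique operator~$T$ of negative order such that
\begin{equation}\label{eq:T}
\sum_{j\geqslant0}\frac{(-1)^j}{j!}G_jT^j=0.
\end{equation}
Its coefficients are holomorphic in $\Delta\times D$, and $[\tau,T]=1$.
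\end{lemma}

\begin{proof}
The equation~\eqref{eq:T} says that $T$ is a fixed point of the map
\begin{equation}\label{eq:Theta}
\Theta(Y)=\frac1c\Bigl(G_0-(G_1-c)Y+\sum_{j\geqslant2}\frac{(-1)^j}{j!}G_jY^j\Bigr).
\end{equation}
By~\eqref{eq:Orders}, $\Theta$ preserves the set of operators of negative order,
and $\ord(\Theta(Y)-\Theta(Y'))<\ord(Y-Y')$ for distinct $Y$ and~$Y'$ in this set.
Hence there is a unique fixed point, and each of its coefficients is reached after finitely many iterations of~$\Theta$ starting from zero.

Write $[\tau,T]=1+Y$ and apply $\ad\tau$ to~\eqref{eq:T}.
The terms without~$Y$ cancel, and we obtain
\[
G_1Y=\sum_{j\geqslant2}\frac{(-1)^j}{j!}G_j\sum_{i=0}^{j-1}T^iYT^{j-1-i}.
\]
If $Y\ne0$, the right-hand side has lower order than the left-hand side. Thus $Y=0$.
\end{proof}

We now dress~$\nu$.
The coefficients of~$\hat\nu$ are holomorphic in $\Delta\times\C$.
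The equation $\hat\nu W_0=W_0f\p^d$ for an operator~$W_0$ of order zero
is a chain of first-order linear ordinary differential equations in~$x$.
It therefore has a solution with coefficients holomorphic in $\Delta\times\C$ and with nowhere vanishing leading coefficient.
Put
\begin{equation}\label{eq:W}
W=VW_0=\sum_{j\geqslant0}w_j\p^{-j},\qquad\text{so that}\quad W^{-1}\nu W=f\p^d,\quad W^{-1}\tau W=h\p^r.
\end{equation}
The function~$w_0$ is holomorphic and has no zeros in $\Delta\times\C$.
The difference $rhW^{-1}TW-x\p^{1-r}$ has negative order and commutes with~$\p^r$, so its coefficients do not depend on~$x$.
Hence
\begin{equation}\label{eq:THat}
rh\,W^{-1}TW=\bigl(x+q(t,\p)\bigr)\p^{1-r},\qquad q(t,z)=\sum_{k\leqslant r-2}q_k(t)z^k,
\end{equation}
where the functions~$q_k$ are holomorphic in~$\Delta$.

\begin{definition}
The \emph{branch curve} is the curve $x=\chi(t)$, where $\chi:=-q_0$.
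\end{definition}

\begin{remark}\label{rem:Fixed}
The operator~$W$ is determined by~\eqref{eq:W} up to a right factor $\kappa(t,\p)$ of order zero.
Such a factor changes~$q$ by $-\kappa_z/\kappa=O(z^{-2})$ and hence does not affect~$\chi$.
For any~$x_1$, we can use it to make $w_0=1$ and $w_j=0$, $j\geqslant1$, at $x=x_1$.
The $x$-derivatives of the~$w_j$ at~$x_1$ are then expressed via those of the coefficients of~$\nu$.
By~\eqref{eq:THat}, the difference $x-\chi(t)$ is therefore a polynomial in $1/f$, $1/c$,
the coefficients of $\nu$ and~$S_0$, and their $x$-derivatives.
In other words, $\chi$ is an explicit first integral, with respect to~$x$, of the determining equations.
Once its value is prescribed, the branch curve is a fixed singularity in the usual sense.
\end{remark}

\section{Action on holomorphic solutions}\label{sec:Action}

A point $(t_1,x_1)$ with $t_1\in\Delta$ is called \emph{admissible} if it is regular for $\nu$, $\tau$, $\tau^{-1}$ and~$S_0$
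and all~$w_j$ are holomorphic in a common neighborhood of it.
In this section we fix such a point.
Only germs at this point are used, so the results also apply to analytic continuations of our data.
Rescaling~$\nu$ by a constant, which changes neither $W$ nor~$q$, we assume that $f(t_1)=h(t_1)=1$.
The letter~$C$ denotes various positive constants.

Restrict all operators to $t=t_1$, and regard them as elements of the ring~$\Psi_1$
of pseudodifferential operators with coefficients in $\C[[x-x_1]]$.
They act on the left module $H=\Psi_1/\Psi_1(x-x_1)$.
Let $\delta$ be the class of~$1$.
Each element of~$H$ is uniquely written as $v(\p)\delta$ with $v\in\C((z^{-1}))$, and we identify it with~$v$.
Then $\p$ acts as multiplication by~$z$, and $x$ acts as $x_1-\p_z$.
The order of an element of~$H$ is its degree in~$z$.

We have $H=H_+\oplus H_-$, where $H_+=\C[\p]\delta$ and $H_-$ consists of the elements of negative order.
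Let $P$ be the projection onto~$H_-$ along~$H_+$.
The Borel transform
\[
\mathcal B\colon\ \sum_{n\geqslant1}v_nz^{-n}\mapsto\sum_{n\geqslant1}v_n\frac{y^{n-1}}{(n-1)!},\qquad y=x-x_1,
\]
identifies $H_-$ with $\C[[x-x_1]]$.
Under this identification, functions act by multiplication, $\p^{-1}$ acts by integration from~$x_1$, and $P\p$ acts by differentiation.

A germ~$u$ of a holomorphic solution of~$\mathcal L$ at $(t_1,x_1)$ is determined by $u(t_1,\cdot)$.
We may thus regard the space~$\mathcal S$ of these germs as a subspace of~$H_-$.
Put $\mathcal N=H_+\oplus\mathcal S$, and define $\mathcal S^\dag$ and~$\mathcal N^\dag$ in the same way for~$\mathcal L^\dag$.

Let $E=\langle\delta,\p\delta,\dots,\p^{r-1}\delta\rangle$.
The element $\tau^{-k}\p^i\delta$ has order $i-kr$.
Hence each element of~$H$ is uniquely written as $\sum_{k\geqslant k_0}\tau^{-k}e_k$ with $e_k\in E$,
and $H_-$ is singled out by $k_0=1$.

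\begin{lemma}\label{lem:Division}
The operators $\nu$, $\tau$, $\tau^{-1}$ and~$S_0$ preserve~$\mathcal N$.
An element $\sum_k\tau^{-k}e_k$ belongs to~$\mathcal N$ if and only if $|e_k|\leqslant C^kk!$ for some~$C$ and all $k\geqslant1$.
\end{lemma}

\begin{proof}
Let $S$ be one of the four operators.
We use Lemma~\ref{lem:Form} and normalize the potentials by $v^i(t_1,x_1)=0$.
Then $PSu=S[u]$ for $u\in\mathcal S$, and $PS$ maps $H_+$ into the span of the~$\varphi_i$.
This proves the first claim.

By the Cauchy--Kovalevskaya theorem applied in the variable~$x$, the germs $u\in\mathcal S$
correspond bijectively to their holomorphic Cauchy data $\p_x^iu(t,x_1)$, $i<r$.
Let $\|u\|_\rho$ be the supremum of the moduli of these data in the disc $|t-t_1|<\rho$.
There are $\rho_0$ and~$C$ such that, for $0<\rho'<\rho\leqslant\rho_0$,
\begin{equation}\label{eq:Est}
\|S_0u\|_\rho\leqslant C\|u\|_\rho,\quad
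\|P\tau u\|_{\rho'}\leqslant\frac{C\|u\|_\rho}{\rho-\rho'},\quad
\|\tau^{-k}u\|_\rho\leqslant\frac{(C\rho)^k}{k!}\|u\|_\rho.
\end{equation}
Indeed, $\p_x^iS[u]=(\p^iS)_+(u)+\sum_j(\p_x^i\varphi_j)v^j$,
and $v^j(t,x_1)$ is the integral from $t_1$ to~$t$ of a linear combination of the Cauchy data of~$u$.
Let $i<r$.
For $S=S_0$, the operator $(\p^iS)_+$ has order less than~$r$, which gives the first estimate.
For $S=\tau$, it has order less than~$2r$.
The equation~$\mathcal L$ expresses such $x$-derivatives via the Cauchy data and their first $t$-derivatives,
so Cauchy's inequality gives the second estimate.
For $S=\tau^{-1}$, it vanishes.
Thus $\tau^{-1}$ is a Volterra operator on the Cauchy data, which gives the third estimate.

It suffices to prove the second claim for elements of~$H_-$, because $\tau^kE\subset\mathcal N$ for all~$k$.
If $u=\sum_{k\geqslant1}\tau^{-k}e_k\in\mathcal S$, then $e_k=(1-P)\tau(P\tau)^{k-1}u$.
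This vector depends linearly on the Cauchy data of $(P\tau)^{k-1}u$ at~$t_1$.
Applying the second estimate $k-1$ times with $\rho-\rho'$ equal to $\rho/k$, we obtain
\begin{equation}\label{eq:Coef}
|e_k|\leqslant C_\rho^{\,k}k!\,\|u\|_\rho.
\end{equation}
Conversely, $\tau^{-1}E\subset\mathcal S$, and the third estimate gives
\begin{equation}\label{eq:Basis}
\|\tau^{-k}e\|_\rho\leqslant C\frac{(C\rho)^{k-1}}{(k-1)!}|e|,\qquad e\in E,\quad k\geqslant1.
\end{equation}
If $|e_k|\leqslant C^kk!$, the series $\sum_{k\geqslant1}\tau^{-k}e_k$ therefore converges in the norm $\|\cdot\|_\rho$ for small~$\rho$.
The Taylor coefficients of $u(t_1,\cdot)$ are continuous in this norm, so the limit coincides with the formal sum.
\end{proof}

The proof also applies to~$\mathcal N^\dag$ and the adjoint operators,
since $S^\dag=(S_+)^\dag-\sum_i\psi_i\p^{-1}\varphi_i$ has the form~\eqref{eq:Form} for~$\mathcal L^\dag$.
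The following assertion is the key step.

\begin{proposition}\label{pro:TConv}
$T\mathcal N\subset\mathcal N$ and $T^\dag\mathcal N^\dag\subset\mathcal N^\dag$.
\end{proposition}

\begin{proof}
\emph{Step 1. An expansion of~$G_0$.}
Since $\ord G_0\leqslant0$, we can write
\[
G_0\tau^{-k}e=\sum_{l\geqslant0}\tau^{-k-l}X_l(k)e,\qquad X_l(k)\in\mathop{\rm End}E,\quad k\in\mathbb Z.
\]
Let $\nabla$ be the backward difference in~$k$. Induction on~$j$ gives
\[
G_j\tau^{-k}e=\sum_{l\geqslant0}\tau^{-k-l+j}\nabla^jX_l(k)e.
\]
As $\ord G_j\leqslant0$, we have $\nabla^jX_l=0$ for $l<j$.
Hence $X_l(k)$ is a polynomial in~$k$ of degree at most~$l$, and we expand it as
\[
X_l(k)=\sum_{a+b=l}X_{ab}\,k(k+1)\cdots(k+a-1),\qquad a!\,X_{a,l-a}=\nabla^aX_l(0).
\]
The first estimate in~\eqref{eq:Est}, together with \eqref{eq:Coef} and~\eqref{eq:Basis},
gives $|X_l(k)|\leqslant C^{k+l}(k+l)!/(k-1)!$ for $k\geqslant1$.
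In particular, $|X_l(k)|\leqslant C^{l+1}l!$ for $k=1,\dots,l+1$.
Newton's interpolation formula extends this bound, with a larger~$C$, to $k=-l,\dots,0$.
Consequently,
\begin{equation}\label{eq:Xab}
|X_{ab}|\leqslant C^{a+b+1}b!.
\end{equation}

\emph{Step 2. Bounds on a Banach space.}
Identify $\tau^{-k}e$, $k\geqslant1$, with the $E$-valued function $e\,\sigma^{k-1}/(k-1)!$ of a new variable~$\sigma$.
By Lemma~\ref{lem:Division}, $\mathcal S$ becomes the space of holomorphic germs at $\sigma=0$.
The operator $\tau^{-1}$ becomes integration from zero, and multiplication by~$\sigma$ sends $\tau^{-k}e$ to $k\tau^{-k-1}e$.
The formulas of Step~1 now read
\[
\frac{G_j}{j!}=\sum_{a\geqslant j,\ b\geqslant0}\binom aj X_{ab}\,\tau^{-b}\sigma^{a-j}\quad\text{on }H_-.
\]
We have $j!\,X_{j0}=(1-P)G_j|_E$.
By~\eqref{eq:Orders}, the matrices $X_{j0}$ do not raise the order of elements of~$E$,
and the matrices $X_{00}$ and $X_{10}-c$ strictly lower it.

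For $0<\varepsilon<1$, equip $E$ with the norm $\bigl|\sum_ia_i\p^i\delta\bigr|=\sum_i|a_i|\varepsilon^{-i}$.
Compared with $\varepsilon=1$, the norm of an arbitrary matrix grows at most by the factor $\varepsilon^{1-r}$.
It does not grow if the matrix does not raise the order, and it gains a factor~$\varepsilon$ if the matrix strictly lowers the order.
Let $\mathfrak B_\rho$ be the Banach space of bounded holomorphic $E$-valued functions in the disc $|\sigma|<\rho$, where $\rho\leqslant\varepsilon^r$.
On this space, $\|\sigma\|\leqslant\rho$ and $\|\tau^{-b}\|\leqslant\rho^b/b!$.
For small~$\varepsilon$, the bound~\eqref{eq:Xab} gives
$\|G_j/j!-X_{j0}\|\leqslant C^{j+1}\varepsilon^{1-r}\rho\leqslant C^{j+1}\varepsilon$. Therefore,
\[
\|G_0\|\leqslant C\varepsilon,\qquad \|G_1-c\|\leqslant C\varepsilon,\qquad \|G_j/j!\|\leqslant C^{j+1},
\]
where $C$ does not depend on $\varepsilon$, $\rho$ and~$j$.

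\emph{Step 3. Convergence.}
For small~$\varepsilon$, these bounds show that the map~\eqref{eq:Theta}
is a contraction of the ball $\|Y\|\leqslant\varepsilon^{1/2}$ in the algebra of bounded operators on~$\mathfrak B_\rho$.
The series defining the iterates $\Theta^n(0)$, and the sequence of these iterates, converge both formally and in norm.
The two limits agree because Taylor coefficients are continuous on~$\mathfrak B_\rho$.
Hence $T$ preserves $\mathfrak B_\rho$ for all small~$\rho$, and so it preserves~$\mathcal S$.
Since $\mathcal N=\bigcup_k\tau^k\mathcal S$ and $[\tau,T]=1$, it preserves~$\mathcal N$.

The operators $G_j^\dag=(-\ad\tau^\dag)^jG_0^\dag$ also satisfy~\eqref{eq:Orders}, so Steps~1 and~2 apply to them.
The operator~$T^\dag$ is obtained by iterating~\eqref{eq:Theta} with $G_j^\dag$ in place of~$G_j$ and with all products reversed.
The order of the factors plays no role in Step~3.
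\end{proof}

\section{Painlev\'e property}\label{sec:Painleve}

We keep the admissible point $(t_1,x_1)$, assume that $x_1\ne\chi(t_1)$, and put
\[
R=2|x_1-\chi(t_1)|\sin\frac\pi d\quad\text{if }d>1,\qquad R=\infty\quad\text{if }d=1.
\]
On the line $t=t_1$, we multiply $W$ on the right by a series $\kappa(\p)=1+O(\p^{-1})$ with constant coefficients
so as to cancel all terms $z^{-k}$, $k\geqslant2$, of~$q$; see Remark~\ref{rem:Fixed}.
This transforms the functions $w_j(t_1,\cdot)$ by a unitriangular matrix with constant entries and so does not affect their continuation.
Then
\[
p(z):=x_1+q(t_1,z)=\sum_{k=-1}^{r-2}p_kz^k,\qquad p_0=x_1-\chi(t_1)\ne0.
\]

Let $\mathcal G$ be the set of series $\sum_nv_nz^{-n}\in\C((z^{-1}))$ with $|v_n|\leqslant C^n(n!)^{1/r}$ for some~$C$ and all $n\geqslant1$.
It is a field and is closed under~$\p_z$; see, e.g.,~\cite{Balser}.
Since $r\geqslant2$, the Borel transforms of its elements of negative order are entire functions.
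For a divisor~$m$ of~$r$, put $\mathcal G_m=\mathcal G\cap\C((z^{-m}))$.

Consider the subspaces
\[
\mathcal V=W^{-1}\mathcal N,\qquad \mathcal V^\dag=W^\dag\mathcal N^\dag
\]
of $H=\C((z^{-1}))$.
By~\eqref{eq:W} and Lemma~\ref{lem:Division}, $\mathcal V$ is an $r$-dimensional vector space over~$\mathcal G_r$
and is stable under multiplication by~$z^d$.
It is therefore a $d$-dimensional vector space over~$\mathcal G_d$.
By~\eqref{eq:THat} and Proposition~\ref{pro:TConv}, it is stable under $(\p_z-p)z^{1-r}$ and hence under $z(\p_z-p)$.
The same holds for~$\mathcal V^\dag$, with $p(-z)$ in place of~$p(z)$.

The following lemma is in the spirit of Ramis's Gevrey index theorems~\cite{Ramis}.
We need an explicit radius and divergent coefficients, so we give a proof.

\begin{lemma}\label{lem:Radius}
If $v=\sum_nv_nz^{-n}$ belongs to $\mathcal V$ or to~$\mathcal V^\dag$ and $0<\rho<R$,
then $|v_n|\leqslant Cn!\,\rho^{-n}$ for some~$C$ and all $n\geqslant1$.
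\end{lemma}

\begin{proof}
It suffices to consider a nonzero $v\in\mathcal V$.
It is annihilated by a monic polynomial~$Z$ in $z(\p_z-p)$ of degree at most~$d$ with coefficients in~$\mathcal G_d$.
Let $\theta$ be a primitive of~$p$.
The operator $e^{-\theta}Ze^\theta$ is a polynomial in $z\p_z$ with coefficients in~$\mathcal G_d$,
so it is invariant under $z\mapsto\zeta z$ whenever $\zeta^d=1$.
Hence $Z$ has the $d$ formal solutions
\[
e^{\theta_\zeta(z)}v(\zeta z),\qquad \theta_\zeta(z)=\sum_{k=0}^{r-2}p_k\frac{1-\zeta^{k+1}}{k+1}z^{k+1},\qquad \zeta^d=1.
\]
The polynomials $\theta_\zeta$ have pairwise distinct linear terms $(1-\zeta)p_0z$.
We split off first-order right factors of~$Z$ one at a time, using these solutions.
Each factor sends the remaining solutions to nonzero series with the same exponential parts.
Thus $Z$ has order exactly~$d$, and
\[
z^{-d}Z=\prod_\zeta(\p_z-a_\zeta),\qquad a_\zeta=\theta_\zeta'+O(z^{-1}),
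\]
for some ordering of the factors.

Divide this operator on the left by~$z^N$, where $N$ is the sum of the degrees of the nonconstant polynomials among the~$\theta_\zeta'$.
The result has coefficients in $\mathcal G\cap\C[[z^{-1}]]$.
Modulo~$z^{-1}$, a factor with nonconstant~$\theta_\zeta'$ contributes a nonzero constant,
and any other factor contributes $\p_z-(1-\zeta)p_0$.
The result is therefore
\[
Z_0=\p_z\,\omega(\p_z)+\sum_{i=0}^db_i(z)\p_z^i,
\]
where $b_i\in\mathcal G$ have negative order, and the polynomial~$\omega$ has its roots among the numbers $(1-\zeta)p_0$, $\zeta\ne1$.
In particular, $\omega$ has no roots in the disc of radius~$R$ about zero.

For $m\geqslant1$, let $\tilde v=\sum_{n>m}v_nz^{-n}$ and $\phi=\mathcal B\tilde v\in y^m\C[[y]]$.
Then $Z_0\tilde v=Z_0(\tilde v-v)\in\mathcal G$.
The Borel transform turns $\p_z$ into multiplication by~$-y$ and products into convolutions. Hence
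\[
-y\,\omega(-y)\phi+\sum_i(\mathcal Bb_i)*\bigl((-y)^i\phi\bigr)
\]
is an entire function divisible by~$y^{m+1}$.
Dividing by $-y\,\omega(-y)$, we obtain an equation $\phi+\mathcal K\phi=\phi_0$.
Here $\phi_0$ is holomorphic for $|y|<R$, and the operator~$\mathcal K$ does not depend on~$m$ and does not lower the order of vanishing at zero.

Use the norm $\|\sum_na_ny^n\|=\sum_n|a_n|\rho^n$.
Since
\[
y^{-1}(y^k*y^n)=\frac{k!\,n!}{(k+n+1)!}\,y^{k+n},\qquad \frac{k!\,n!}{(k+n+1)!}\leqslant\frac1{n+1},
\]
the norm of~$\mathcal K$ on series divisible by~$y^m$ is at most $C/(m+1)$.
Choose $m$ so that it is at most $1/2$.
Then every truncation of~$\phi$ has norm at most $2\|\phi_0\|$, which proves the lemma.
\end{proof}

We next convert these estimates into a continuation in~$x$.
We use the Gelfand--Levitan--Marchenko equation, as in the dressing method~\cite{ZS}.
Its kernel is built from the point $W^\dag H_+$ of the Sato Grassmannian, cf.~\cite{SW}.
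Let $\Pi=W^\dag P(W^\dag)^{-1}$.
Since $W^\dag$ preserves~$H_-$, this is the projection onto~$H_-$ along $W^\dag H_+$.
For $k\geqslant0$, write $\Pi z^k=\sum_{l\geqslant1}\gamma_{kl}z^{-l}$ and put
\[
F(y,s)=\sum_{k\geqslant0,\ l\geqslant1}\gamma_{kl}\frac{y^{l-1}}{(l-1)!}\frac{(-s)^k}{k!}.
\]

\begin{lemma}\label{lem:Kernel}
The series~$F$ converges for $|y|+|s|<R$.
\end{lemma}

\begin{proof}
The formula $\langle X\delta,Y\delta\rangle=\res(X^\dag Y)|_{x=x_1}$ defines a bilinear pairing on~$H$,
with respect to which $X^\dag$ is adjoint to~$X$.
For series, $\langle v,v'\rangle$ is the coefficient of~$z^{-1}$ in $v(-z)v'(z)$.
Both $H_+$ and $H_-$ are isotropic.

Write $\tau$ in the form~\eqref{eq:Form}.
On~$H_+$, the commutator $[P,\tau^\dag]$ equals $P\tau^\dag=\sum_i\psi_i\langle\varphi_i,\cdot\,\rangle$,
where $\varphi_i\in\mathcal S$ and $\psi_i\in\mathcal S^\dag$.
On~$H_-$, it equals $(P-1)\tau^\dag$.
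The latter map takes values in~$E$ and depends only on the coefficients of $z^{-1},\dots,z^{-r}$,
that is, on pairings with elements of~$E$.
By isotropy, $[P,\tau^\dag]$ is thus a finite sum of operators $\mu^\dag\langle\mu,\cdot\,\rangle$
with $\mu^\dag\in\mathcal N^\dag$ and $\mu\in\mathcal N$.
Conjugation by~$W^\dag$ gives a finite sum
\[
[\Pi,z^r]=\sum_\alpha v_\alpha^\dag\langle v_\alpha,\cdot\,\rangle,\qquad v_\alpha^\dag\in\mathcal V^\dag,\quad v_\alpha\in\mathcal V.
\]
Since $\Pi z^k=z^k$ for $k<0$, iteration of this identity yields, for $k\geqslant0$,
\[
\Pi z^k=z^k+\sum_{j=1}^{\lfloor k/r\rfloor+1}\sum_\alpha z^{r(j-1)}v_\alpha^\dag\,\langle v_\alpha,z^{k-jr}\rangle.
\]
We take the coefficient of~$z^{-l}$ and apply Lemma~\ref{lem:Radius} together with the inequality $a!\,b!\leqslant(a+b)!$.
This gives $|\gamma_{kl}|\leqslant C(k+1)(k+l)!\,\rho^{-k-l}$ for each $\rho<R$, and the lemma follows.
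\end{proof}

\begin{proposition}\label{pro:Step}
The functions $w_j(t_1,\cdot)$ and $u(t_1,\cdot)$, where $u\in\mathcal S$, extend meromorphically to the disc $|x-x_1|<R/2$.
\end{proposition}

\begin{proof}
We omit the argument~$t_1$ and put $\xi=x-x_1$ and $b(x,z)=\sum_jw_j(x)(-z)^{-j}$.
Moving all coefficients to the right of the powers of~$\p$, we find that $W^\dag\p^k\delta=(z-\p_x)^kb|_{x=x_1}$.
Hence, as a formal series in~$\xi$,
\[
e^{-\xi z}b(x_1+\xi,z)=\sum_{k\geqslant0}\frac{(-\xi)^k}{k!}W^\dag\p^k\delta.
\]
The right-hand side is annihilated by~$\Pi$. Define
\[
K(\xi,y)=\sum_{j\geqslant1}\frac{w_j(x_1+\xi)}{w_0(x_1+\xi)}\frac{(\xi-y)^{j-1}}{(j-1)!}\in\C[[\xi,y]].
\]
The part of $e^{-\xi z}b/w_0$ of negative order in~$z$ has the Borel transform $-K(\xi,y)$.
For $k\geqslant0$, the coefficient of~$z^k$ in $e^{-\xi z}b/w_0$ is
\[
\frac{(-\xi)^k}{k!}+\int_0^\xi K(\xi,s)\frac{(-s)^k}{k!}\,{\rm d}s.
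\]
Applying $\Pi$, we obtain
\begin{equation}\label{eq:GLM}
K(\xi,y)=F(y,\xi)+\int_0^\xi F(y,s)K(\xi,s)\,{\rm d}s.
\end{equation}
This equation has only one solution in $\C[[\xi,y]]$, because the integral raises the order in~$\xi$.

Fix $\rho<R/2$.
By Lemma~\ref{lem:Kernel} and Montel's theorem, the integral in~\eqref{eq:GLM} defines a compact operator
on the space of bounded holomorphic functions in the disc $|y|<\rho$.
This operator depends holomorphically on~$\xi$ for $|\xi|<\rho$ and vanishes at $\xi=0$.
By the analytic Fredholm theorem~\cite{Steinberg}, the equation~\eqref{eq:GLM} has a solution
that is meromorphic in~$\xi$ for $|\xi|<\rho$, takes values in this space and is regular at $\xi=0$.
Its Taylor series is~$K$.
Hence the functions $w_j=w_0\,(-\p_y)^{j-1}K|_{y=\xi}$, $j\geqslant1$, are meromorphic for $|\xi|<\rho$.

For $u\in\mathcal S$, the function $\phi=\mathcal B(W^{-1}u)$ is holomorphic for $|y|<R$ by Lemma~\ref{lem:Radius}.
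The identity $u=W(W^{-1}u)$ reads
\[
u(x_1+\xi)=w_0(x_1+\xi)\Bigl(\phi(\xi)+\int_0^\xi K(\xi,y)\phi(y)\,{\rm d}y\Bigr),
\]
and its right-hand side is meromorphic for $|\xi|<\rho$.
\end{proof}

To pass from lines $t=t_1$ to two variables we use Rothstein's theorem~\cite{Rothstein}; see also \cite[Section~4]{JP}.
\emph{Let $\Delta_1$ be a disc and let $U_1\subset U_2$ be concentric discs.
If a function is holomorphic in $\Delta_1\times U_1$ and its restriction to each $\{t\}\times U_1$ extends meromorphically to~$U_2$,
then it extends meromorphically to $\Delta_1\times U_2$.}

\begin{theorem}\label{thm:Main}
Let an equation~$\mathcal L$ of the form~\eqref{eq:Main} of order $r\geqslant2$ have two noncommuting potential symmetries,
in particular two noncommuting linear generalized symmetries.
Let $d$, $\Delta\times D$ and~$\chi$ be as in Section~\ref{sec:DetEqs}.
Consider any domain
\[
\Omega_0=\{(t,x)\mid t\in\Delta_0,\ x-\chi(t)\in U_0\}\subset\Delta\times D,
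\]
where $\Delta_0$ and~$U_0$ are discs and $0\notin U_0$.
Then the coefficients of~$L$, the coefficients of all potential symmetries of~$\mathcal L$
and all solutions of~$\mathcal L$ that are holomorphic in~$\Omega_0$
continue to meromorphic functions on the universal covering of
\[
\{(t,x)\in\Delta_0\times\C\mid x\ne\chi(t)\}.
\]
If $d=1$, they continue to meromorphic functions on $\Delta_0\times\C$.
This is the case whenever $\mathcal L$ has a potential symmetry of order coprime to~$r$, or two of coprime orders.
\end{theorem}

\begin{proof}
We use $(t,x-\chi(t))$ as coordinates, so that $\Omega_0=\Delta_0\times U_0$.
Fix a solution~$u$ that is holomorphic in~$\Omega_0$, and let first $d>1$.
Suppose that $u$ and all~$w_j$ have been continued meromorphically along a chain of overlapping domains
$\Delta_0\times U_0$, \dots, $\Delta_0\times U$, where the second factors are discs in $\C\setminus\{0\}$.

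\emph{Step 1. The other data continue as well.}
The coefficients of~$W_0$ are entire in~$x$, and those of~$\hat S$ are polynomial in~$x$. Hence the formulas
\[
V=WW_0^{-1},\qquad L=(V_t+V\p^r)V^{-1},\qquad S=V\hat SV^{-1}
\]
continue $L$ and all formal symmetries along the chain.
For $S\in\mathfrak D$, the coefficients of~$B_S$ are the unique solution of the linear algebraic system
expressing that $B_SS$ is a differential operator, with $B_S$ monic of the given order.
They continue by Cramer's rule.
All identities among these objects persist, including \eqref{eq:T} and~\eqref{eq:THat} with the same function~$\chi$.

\emph{Step 2. There are enough admissible points.}
A function that is holomorphic in~$\Omega_0$ cannot acquire a polar component in a line $t={\rm const}$,
since such a component would propagate back along the chain.
Thus, on each line $t=t_1$ in $\Delta_0\times U$, all points outside a discrete set
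are regular for $\nu$, $\tau$, $\tau^{-1}$ and~$S_0$, and $u$ is holomorphic at them.
Consider a small bidisc about such a point.
The equation $\nu W=Wf\p^d$ expresses $\p_x(w_j/w_0)$ via the coefficients of~$\nu$ and the preceding~$w_i$.
By induction, $\p_x(w_j/w_0)$ is holomorphic in the bidisc.
Then $w_j$ could only have poles along lines $t={\rm const}$, so it has none.
All points of the bidisc are therefore admissible.

\emph{Step 3. One more link of the chain.}
Let $a\in U$, and let $U'$ be the disc with center~$a$ and radius $\frac12|a|\sin(\pi/d)$.
Given $t_1\in\Delta_0$, choose a point $(t_1,a_1)$ as in Step~2, with $a_1\in U\cap U'$ so close to~$a$
that the disc~$U_2$ with center~$a_1$ and radius $|a_1|\sin(\pi/d)$ contains~$U'$.
Proposition~\ref{pro:Step} applies at the points $(t,a_1)$ for all~$t$ in a small disc~$\Delta_1$ about~$t_1$.
By Rothstein's theorem, $u$ and all~$w_j$ extend meromorphically to $\Delta_1\times U_2$.
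These extensions coincide with the given functions on the connected set $\Delta_1\times(U\cap U')$.
As $t_1$ varies, they glue to meromorphic functions on $\Delta_0\times U'$.

The radius of~$U'$ depends only on~$|a|$, so it is bounded below along any path in $\C\setminus\{0\}$.
Finitely many steps therefore give the continuation along such a path, and the monodromy theorem proves the first claim.
If $d=1$, then $R=\infty$, and Step~3 applies at once to arbitrarily large discs.
The last claim holds because $d$ divides~$r$ and the order of each nonzero element of~$\mathfrak D$.
\end{proof}

\begin{remark}
For given orders of two noncommuting symmetries, the equations~\eqref{eq:Det}
form a nonlinear system for the coefficients of~$L$ and of these symmetries.
Theorem~\ref{thm:Main} and Remark~\ref{rem:Fixed} give the Painlev\'e property in~$x$ for all these systems simultaneously.
The claim about solutions says in addition that the movable poles are apparent singularities of the linear equation.
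\end{remark}

\section{Examples and applications}\label{sec:Examples}

We first show that the hypotheses and the conclusion of Theorem~\ref{thm:Main} are sharp.

\medskip\noindent\textit{Commuting symmetries do not suffice.}
If the coefficients~$A^l$ depend only on~$x$ (Case~1 in \cite[Table~1]{BP}), then all powers of~$L$ are symmetries.
These coefficients may be arbitrary holomorphic functions, even with a natural boundary.

\medskip\noindent\textit{No continuation in~$t$ is possible in general.}
If the coefficients~$A^l$ are arbitrary holomorphic functions of~$t$ alone (cf.\ Case~3 in \cite[Table~1]{BP}), then the operators
\[
\p\qquad\text{and}\qquad x+rt\,\p^{r-1}+\sum_{l=1}^{r-2}l\Bigl(\int\!A^l\,{\rm d}t\Bigr)\p^{l-1}
\]
are noncommuting symmetries.

\medskip\noindent\textit{Darboux transformations.}
Let $\varphi$ be a nonzero solution of~$\mathcal L$ and $J=\p-\varphi_x/\varphi$.
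The operator $J_t+JL$ annihilates~$\varphi$, so $\tilde L=(J_t+JL)J^{-1}$ is a differential operator.
It is again of the form~\eqref{eq:Main}, and the map $S\mapsto JSJ^{-1}$ is an isomorphism of the algebras of potential symmetries.
The class covered by Theorem~\ref{thm:Main} is thus closed under Darboux transformations.
In particular, it contains families of equations with time-dependent coefficients that involve arbitrary functions.

\medskip\noindent\textit{The branch curve occurs.}
The equation with $L=\p^2-m(m-1)x^{-2}$ has the noncommuting symmetries $L$ and $tL+\frac12x\p$.
Its Darboux transform by the solution $\varphi=x^m+ax^{1-m}$, where $a$ is a nonzero constant, has the coefficient
\[
\tilde A^0=-\frac{m(m-1)}{x^2}+2\p_x^2\ln\bigl(x^m+ax^{1-m}\bigr).
\]
For irrational~$m$, this function has a branch point of infinite order at $x=0$.
It also has poles at the points where $x^{2m-1}=-a$, which move with~$a$.
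Hence the universal covering cannot be replaced by a finite one, and ``meromorphic'' cannot be replaced by ``holomorphic''.

\medskip

Read in the opposite direction, Theorem~\ref{thm:Main} excludes noncommuting symmetries of all orders, local or not,
by an inspection of singularities. We give two such tests.

\begin{corollary}\label{cor:TwoPoles}
Let $A(t,x)$ be meromorphic in $\Delta_1\times\C$, where $\Delta_1$ is a disc,
and have poles along two different curves $x=a_1(t)$ and $x=a_2(t)$, $t\in\Delta_1$.
Suppose that each of these poles is either of order greater than two,
or of order two with a leading coefficient that is not a constant of the form $-m(m+1)$, $m\in\mathbb Z$.
Then all potential symmetries of the equation $u_t=u_{xx}+Au$ commute.
\end{corollary}

\begin{proof}
Assume the contrary. One of the two curves, say $x=a(t)$, differs from the branch curve.
By Theorem~\ref{thm:Main}, near a generic point of this curve there is a solution
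$u=u_0(t)(x-a)^n+\cdots$ with $n\in\mathbb Z$ and $u_0\ne0$.
Since $u_t=O((x-a)^{n-1})$, the equation gives $A=-n(n-1)(x-a)^{-2}+O((x-a)^{-1})$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:Monodromy}
Let the coefficients of~$L$ be meromorphic functions of~$x$ alone on~$\C$,
and let $\mathcal L$ have a potential symmetry that depends explicitly on~$t$.
Then there is a point $x_0$ such that, for every $\lambda\in\C$,
all local solutions of $L(\psi)=\lambda\psi$ are meromorphic at each point other than~$x_0$.
If the coefficients have a common nonzero period, then all these solutions are meromorphic on~$\C$.
\end{corollary}

\begin{proof}
The operator~$L$ is a symmetry, and $[L,S]=S_t\ne0$ for the given symmetry~$S$.
Apply Theorem~\ref{thm:Main} to the solutions $e^{\lambda t}\psi(x)$, and put $x_0=\chi(t_0)$ for a fixed $t_0\in\Delta_0$.
In the periodic case, the shift by a period shows that the solutions are meromorphic at~$x_0$ as well.
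\end{proof}

For example, the equation
\[
u_t=u_{xx}-\frac{m(m+1)}{\sin^2x}\,u,\qquad m\in\C,
\]
has a time-dependent potential symmetry if and only if $m$ is an integer.
The condition is necessary because the local exponents at $x=0$ are $-m$ and $m+1$.
It is sufficient because for $m\in\mathbb N$ the equation is obtained from the heat equation
by successive Darboux transformations with the solutions $e^{-k^2t}\sin^kx$, $k=1,\dots,m$,
and the equation is unchanged by $m\mapsto-m-1$.

Gesztesy and Weikard~\cite{GW} proved that an elliptic function~$A$ is a finite-gap (algebro-geometric) potential
if and only if all solutions of $\psi_{xx}+A\psi=\lambda\psi$ are meromorphic for all~$\lambda$.
By Corollary~\ref{cor:Monodromy}, an equation $u_t=u_{xx}+A(x)u$ with elliptic~$A$
can therefore have a time-dependent generalized or potential symmetry only if $A$ is a finite-gap potential.

\section{Conclusion}\label{sec:Conclusion}

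We have shown that the pattern visible in the group classification of the class~\eqref{eq:Main}
persists for generalized and potential symmetries of all orders.
Two noncommuting symmetries allow at most one exceptional point on each line $t={\rm const}$, just as two noncommuting Lie symmetries do.
Away from that point the coefficients need no longer be rational, but they remain meromorphic, and so do all local holomorphic solutions.

The proof does not require solving the determining equations or knowing the relations in the symmetry algebra.
The noncommutativity provides the operator~$T$, and the analyticity in~$t$ makes $T$ act on holomorphic solutions.
The resulting equation in the spectral parameter has coefficients of Gevrey order $1/r<1$,
while the continuation in~$x$ is governed by Gevrey order one.
This is why the only obstruction comes from the linear terms of the exponents~$\theta_\zeta$, which are controlled by $x-\chi(t)$.

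Theorem~\ref{thm:Main} is a necessary condition and does not list the equations with noncommuting symmetries.
Two further problems seem natural.
The first is to classify the division algebras~$\mathfrak D$ up to isomorphism.
The second is to decide whether, for $r=2$, the coefficient also continues in~$t$ after a suitable equivalence transformation.

\end{document}
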